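\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\hv}{\bm{h}}
\newcommand{\gv}{\bm{g}}
\newcommand{\xv}{\bm{x}}
\newcommand{\sv}{\bm{s}}
\newcommand{\uv}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\wv}{\bm{w}}
\newcommand{\ev}{\bm{e}}
\newcommand{\Hm}{\bm{H}}
\newcommand{\Id}{\bm{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\defeq}{\triangleq}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

\title{A Short Proof of the Degrees-of-Freedom Region of the MISO Broadcast Channel\\ with General Mixed-CSIT}
\author{Claude}
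\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-user broadcast channel whose transmitter knows all past channel states and holds current estimates of unequal qualities $\alpha_1,\alpha_2$, Chen and Elia determined the degrees-of-freedom (DoF) region by means of three schemes, two of which have arbitrarily many phases of varying length. Later work by Yi et al.\ used one block-Markov scheme, tuned through rate splitting and power allocation, and proved the converse with an extremal entropy inequality.

We give a short and self-contained proof of the same theorem. It rests on writing the region as $d_1+\frac12(d_2-\alpha_1)^+\le 1$ together with its mirror image, where the second term is the least interference that user~1 must overhear. One explicit slot-by-slot scheme then reaches every point of the region, without rate splitting, time sharing, case distinctions or random coding. The outer bound needs only Fano's inequality and basic properties of differential entropy.
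\end{abstract}

\section{Introduction}

What a multi-antenna transmitter can deliver to several users depends on the accuracy and the timeliness of its channel state information (CSIT). The basic model for this question is the two-user multiple-input single-output (MISO) broadcast channel (BC). At time $t$ the transmitter sends $\xv_t\in\CC^2$, subject to $\E\|\xv_t\|^2\le P$, and the users observe
\begin{subequations}
\begin{align}
y^{(1)}_t&=\hv_t^\T\xv_t+z^{(1)}_t,\\
y^{(2)}_t&=\gv_t^\T\xv_t+z^{(2)}_t,
\end{align}
\end{subequations}
where $\hv_t,\gv_t\in\CC^2$ are the channels and the noise samples are i.i.d.\ $\CN(0,1)$. Performance at large $P$ is measured in degrees of freedom (DoF).\footnote{A pair $(d_1,d_2)$ belongs to the DoF region if there are achievable rate pairs $(R_1(P),R_2(P))$ with $R_i(P)/\log P\to d_i$ as $P\to\infty$.}

Maddah-Ali and Tse~\cite{MAT} showed that knowledge of past channels alone gives $2/3$ DoF per user. The works~\cite{KYGY,YKGY,GJ} added current estimates of a common quality $\alpha$, and the optimum was found in~\cite{YKGY,GJ} to be $(2+\alpha)/3$ per user. Maleki et al.~\cite{MJS} treated the case where only one of the two current channels is known.

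The region for arbitrary qualities $\alpha_1,\alpha_2$, restated below as Theorem~\ref{thm}, is due to Chen and Elia~\cite{CE}, and was obtained independently by Hao and Clerckx~\cite{HC}. Both papers attain the corner points separately and distinguish two regimes of $(\alpha_1,\alpha_2)$. The converse in~\cite{CE} follows~\cite{GJ} through an equivalent, a degraded and a compound channel, and invokes the theorem that feedback does not enlarge the capacity region of a physically degraded BC~\cite{EG}. The simplest later proof that we know, and the closest to ours, is that of Yi et al.~\cite{YYGK}, who cover general antenna numbers (see also~\cite{CE13} for time-varying feedback quality). They use one block-Markov scheme with backward decoding, derive decodability conditions on its rate splitting and powers, and map the outer bound into these conditions. Their converse, like that of~\cite{YKGY}, relies on the extremal inequality of~\cite{LV}.

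The proof given here is simpler in three respects.
\begin{itemize}
\item The parameters of the scheme are read directly from the target $(d_1,d_2)$, and its one feasibility condition is the outer bound itself. Neither message is split, and corner points play no role.
\item All symbols are Gaussian integers. Quantization is rounding, and decoding is rounding and one $2\times2$ inversion. No channel coding or rate-distortion theorem is called upon.
\item The converse bounds a single mutual information from both sides on the original channel. It uses neither the extremal inequality nor a feedback theorem.
\end{itemize}

Several ingredients are borrowed. Multicasting the quantized interference comes from~\cite{KYGY}, superposing fresh private symbols on it from~\cite{YKGY,GJ}, and iterating this step from~\cite{CE,HC,YYGK}. Uncoded constellations under an outer code are a standard device (see, e.g.,~\cite{MGMK}), and our outer code is Gilbert's~\cite{Gil}. In the converse, the virtual copy of a receiver comes from~\cite{GJ}, and inequality~\eqref{eq:copy} is the statistical-equivalence, or entropy-leakage, argument of~\cite{VV,YKPS,VMA}. Our contribution is the allocation~\eqref{eq:q},\eqref{eq:p}, its deterministic analysis, and the direct form of the converse.

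\subsection{Notation and conventions}
We write $(x)^+=\max\{x,0\}$ and $y_{[n]}=(y_1,\dots,y_n)$, and $f\doteq P^B$ means $\log f/\log P\to B$ as $P\to\infty$. Logarithms are binary, $\|\cdot\|$ is the Euclidean norm, and $h(\cdot)$ is differential entropy. The matrix $\Hm_t$ has rows $\hv_t^\T$ and $\gv_t^\T$. For $r\ge1$, $\Gc(r)$ is the set of Gaussian integers of modulus at most $r$. Comparison with the inscribed and circumscribed squares gives
\begin{equation}\label{eq:count}
r^2/2\le|\Gc(r)|\le 9r^2 .
\end{equation}

\section{The broadcast channel with mixed CSIT of unequal quality}

The \emph{state} at time $t$ consists of $\hv_t,\gv_t$ and their estimates $\hat\hv_t,\hat\gv_t$, with errors
\[
\tilde\hv_t=\hv_t-\hat\hv_t,\qquad \tilde\gv_t=\gv_t-\hat\gv_t .
\]
The uniform messages $W_1,W_2$, the noise and the state process are mutually independent. The input $\xv_t$ is a function of the messages, the states before time $t$, and $\hat\hv_t,\hat\gv_t$. The receivers know all states. We spell out the usual assumptions of this model (cf.~\cite{YKGY,CE13}).
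\begin{itemize}
\item[A1.] For each $P$ the state process is stationary and ergodic, for instance i.i.d.
\item[A2.] Given the earlier states and $\hat\hv_t,\hat\gv_t$, we have $\tilde\hv_t\sim\CN(0,P^{-\alpha_1}\Id)$ and $\tilde\gv_t\sim\CN(0,P^{-\alpha_2}\Id)$. The two errors may depend on each other.
\item[A3.] $\E\|\hv_t\|^2$ and $\E\|\gv_t\|^2$ are at most a constant $K$, and $\Pr(|\det\Hm_t|<1/\ell)\to0$ as $P\to\infty$, for some $\ell=\ell(P)\doteq P^0$.
\end{itemize}
The last condition excludes degenerate cases such as $\hv_t=\gv_t$. It holds with $\ell=\log P$ whenever the law of $\Hm_t$ equals, or converges to, a fixed law under which $\Hm_t$ is almost surely invertible, as in Rayleigh fading.

After stating the result we present the scheme in Section~\ref{sec:scheme}. Its two lemmas are proved in Appendix~\ref{sec:details}, and the outer bound in Appendix~\ref{sec:outer}.

\subsection{DoF region and an equivalent description}

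As in~\cite{CE}, let $1\ge\alpha_1\ge\alpha_2\ge0$. We use this ordering only to list the corner points.

\begin{theorem}[Chen and Elia~\cite{CE}]\label{thm}
The DoF region consists of all pairs $d_1,d_2\ge0$ that satisfy
\begin{subequations}\label{eq:region}
\begin{gather}
d_1\le1,\qquad d_2\le1,\\
2d_1+d_2\le2+\alpha_1,\label{eq:l1}\\
d_1+2d_2\le2+\alpha_2.\label{eq:l2}
\end{gather}
\end{subequations}
Its corner points are $(0,0)$, $(1,0)$, $(0,1)$ and $(\alpha_2,1)$, together with $(1,\alpha_1)$ and
\[
C=\Big(\frac{2+2\alpha_1-\alpha_2}{3},\frac{2+2\alpha_2-\alpha_1}{3}\Big)
\]
if $2\alpha_1-\alpha_2<1$, and with $(1,\frac{1+\alpha_2}{2})$ otherwise.
\end{theorem}

The corner points follow from~\eqref{eq:region}. The boundary lines of~\eqref{eq:l1} and~\eqref{eq:l2} cross at $C$. To the left of $C$ the line of~\eqref{eq:l2} is the lower one, and it meets $d_2=1$ at $(\alpha_2,1)$. If $2\alpha_1-\alpha_2<1$, then $C$ lies in $d_1<1$, and the boundary continues from $C$ along~\eqref{eq:l1} to $(1,\alpha_1)$. Otherwise it follows~\eqref{eq:l2} up to $(1,\frac{1+\alpha_2}{2})$.

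Both halves of the proof use another form of~\eqref{eq:region}. With
\begin{equation}\label{eq:q}
q_1\defeq\tfrac12(d_2-\alpha_1)^+,\qquad q_2\defeq\tfrac12(d_1-\alpha_2)^+,
\end{equation}
the four inequalities are equivalent to
\begin{equation}\label{eq:two}
d_1+q_1\le1,\qquad d_2+q_2\le1 .
\end{equation}
The number $q_i$ measures the interference at user~$i$. The converse shows that at least this much is unavoidable, and the scheme creates no more.

\section{Design of one scheme for the entire region}\label{sec:scheme}

Fix any $d_1,d_2\ge0$ that satisfy~\eqref{eq:two}, and put
\begin{equation}\label{eq:p}
p_1\defeq d_1-q_2,\quad p_2\defeq d_2-q_1,\quad p\defeq\max\{p_1,p_2\}.
\end{equation}
Since $2q_2\le d_1\le2q_2+\alpha_2$, and likewise for $d_2$, we have
\begin{equation}\label{eq:pq}
q_2\le p_1\le q_2+\alpha_2,\qquad q_1\le p_2\le q_1+\alpha_1 .
\end{equation}
Moreover~\eqref{eq:two} says exactly that
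\begin{equation}\label{eq:fit}
p+q_1+q_2=\max\{d_1+q_1,\,d_2+q_2\}\le1 .
\end{equation}
The private signals will occupy the lowest $p$ of the available power levels. By~\eqref{eq:fit}, this leaves room above them for the $q_1+q_2$ levels of interference created in the previous slot.

Fading and noise are absorbed by a margin $L$. Given $L$ and a unit vector $\wv$, call slot $t$ \emph{good} if
\begin{subequations}\label{eq:good}
\begin{gather}
\|\hv_t\|,\ \|\gv_t\|,\ |z^{(1)}_t|,\ |z^{(2)}_t|\le L,\label{eq:gooda}\\
\|\tilde\hv_t\|\le LP^{-\alpha_1/2},\quad\|\tilde\gv_t\|\le LP^{-\alpha_2/2},\label{eq:goodb}\\
|\det\Hm_t|,\ |\hv_t^\T\wv|,\ |\gv_t^\T\wv|\ge1/L,\label{eq:goodc}
\end{gather}
\end{subequations}
and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
There are $\wv=\wv(P)$ and $L=L(P)$, with $L\to\infty$ and $L\doteq P^0$, for which the probability $\beta$ that a slot is bad tends to $0$ as $P\to\infty$.
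\end{lemma}

In Rayleigh fading one can simply take $L=\log P$ and $\wv=(1,0)^\T$. Set
\[
\rho\defeq\sqrt P/L^{19},\qquad\text{so that}\quad\rho^2\doteq P,
\]
and let $P$ be large enough that $L\ge120$ and $\rho\ge1$. The powers of $L$ have no effect on the DoF and are not optimized.

\subsection{Scheme $\Xc$ achieving $(d_1,d_2)$}

The scheme delivers $n$ letters to each user in $n+1$ slots.

\subsubsection{Private signals}
In slot $t\le n$ the letters for the two users are
\begin{align*}
(a_t,a'_t)&\in\Ac_1\defeq\Gc(\rho^{p_1})\times\Gc(\rho^{q_2}),\\
(b_t,b'_t)&\in\Ac_2\defeq\Gc(\rho^{p_2})\times\Gc(\rho^{q_1}).
\end{align*}
From the current estimates, a fixed rule selects orthonormal bases $(\uv_t,\uv'_t)$ and $(\vv_t,\vv'_t)$ of $\CC^2$ with $\hat\gv_t^\T\uv_t=0$ and $\hat\hv_t^\T\vv_t=0$. The private signals are
\[
\sv^{(1)}_t=L^4(\uv_ta_t+\uv'_ta'_t),\qquad
\sv^{(2)}_t=L^4(\vv_tb_t+\vv'_tb'_t),
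\]
and both are zero in slot $n+1$. By~\eqref{eq:pq},
\begin{equation}\label{eq:snorm}
\|\sv^{(i)}_t\|\le2L^4\rho^p .
\end{equation}

\subsubsection{Common symbol}
Let $\Kc_i\defeq\Gc(3L^5\rho^{q_i})$. After slot $t$ the transmitter learns $\hv_t,\gv_t$ and rounds the two interference terms:
\begin{align*}
k^{(1)}_t&\defeq\text{a point of $\Kc_1$ nearest to }\hv_t^\T\sv^{(2)}_t,\\
k^{(2)}_t&\defeq\text{a point of $\Kc_2$ nearest to }\gv_t^\T\sv^{(1)}_t .
\end{align*}
Let $\Cc\defeq\Gc(L^{11}\rho^{q_1+q_2})$. By~\eqref{eq:count} and $L\ge120$,
\[
|\Kc_1||\Kc_2|\le81^2L^{20}\rho^{2(q_1+q_2)}\le|\Cc| ,
\]
so we can fix an injection $\phi:\Kc_1\times\Kc_2\to\Cc$. The common symbols are $c_1=0$ and $c_{t+1}=\phi(k^{(1)}_t,k^{(2)}_t)$.

\subsubsection{Transmission and decoding}
In every slot the input is
\begin{equation}\label{eq:x}
\xv_t=L^7\rho^p\,\wv c_t+\sv^{(1)}_t+\sv^{(2)}_t .
\end{equation}
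It meets the power constraint with certainty, because~\eqref{eq:fit} and~\eqref{eq:snorm} give
\[
\|\xv_t\|\le L^{18}\rho^{p+q_1+q_2}+4L^4\rho^p\le L^{19}\rho=\sqrt P .
\]
Each user first reads off the common symbols. From $c_{t+1}$ it learns both interference terms of slot $t$. One of them cleans its own observation and the other serves as a second observation.

\begin{lemma}\label{lem:decode}
If slots $t$ and $t+1$ are good, then each user recovers its letter of slot $t$ exactly from its outputs in these two slots.
\end{lemma}

Table~\ref{tab} collects the parameters. At the corner point $C$ they become $p_1=p_2=(1+\alpha_1+\alpha_2)/3$ and $q_i=p-\alpha_i$, which is a limiting case of the middle phases of scheme $\Xc_1$ in~\cite{CE}.

\begin{table}[h]
\caption{Parameters of scheme $\Xc$, the same in every slot.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
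\hline
Symbol & $a_t$ & $a'_t$ & $b_t$ & $b'_t$ & $c_t$\\ \hline
Beamformer & $\uv_t$ & $\uv'_t$ & $\vv_t$ & $\vv'_t$ & $\wv$\\ \hline
Rate prelog & $p_1$ & $q_2$ & $p_2$ & $q_1$ & $q_1+q_2$\\ \hline
Power exponent & $p_1$ & $q_2$ & $p_2$ & $q_1$ & $p+q_1+q_2$\\ \hline
\end{tabular}
\end{table}

\paragraph{DoF calculation for scheme $\Xc$}
Fix $P$ and let $\delta\defeq\beta+1/\log P$. The ergodic state process and the independent i.i.d.\ noise are jointly ergodic. Hence, with probability tending to one as $n\to\infty$, at most $\delta n$ slots are bad. By Lemma~\ref{lem:decode}, each user then has at most $2\delta n$ wrong letters.

To correct them, choose codewords from $\Ac_i^n$ one at a time, each time discarding all words within Hamming distance $4\delta n$ of the chosen one. Each step discards at most $2^n|\Ac_i|^{4\delta n}$ words, so we obtain at least $2^{-n}|\Ac_i|^{(1-4\delta)n}$ codewords. Their pairwise distances exceed $4\delta n$, so nearest-codeword decoding corrects any $2\delta n$ errors. Letting $n\to\infty$, both users achieve every rate below
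\[
(1-4\delta)\log|\Ac_i|-1 .
\]
Now let $P\to\infty$. Then $\delta\to0$ by Lemma~\ref{lem:good}, while~\eqref{eq:count} and~\eqref{eq:p} give
\[
|\Ac_1|\doteq P^{p_1+q_2}=P^{d_1},\qquad|\Ac_2|\doteq P^{p_2+q_1}=P^{d_2}.
\]
Thus $\Xc$ achieves $(d_1,d_2)$, which was an arbitrary point of the region, boundary included.

\section{Conclusions}

The mixed-CSIT region says that each receiver must accommodate its own $d_i$ and an unavoidable interference $q_i$ within one degree of freedom. In this form the region itself specifies an optimal scheme, and both directions of Theorem~\ref{thm} become elementary. We have not pursued multi-antenna receivers or imperfect delayed CSIT, for which we refer to~\cite{YYGK,CE13}.

\section{Appendix - Details of the achievability proof}\label{sec:details}

\paragraph{Proof of Lemma~\ref{lem:good}}
Enlarging $\ell$ in A3 if necessary, assume $\ell\to\infty$, and put $L=\ell^3$. By Markov's inequality and A3, with probability tending to one we have~\eqref{eq:gooda},\eqref{eq:goodb}, as well as $\|\hv_t\|,\|\gv_t\|\le\ell$ and $|\det\Hm_t|\ge1/\ell$. Since $|\det\Hm_t|\le\|\hv_t\|\|\gv_t\|$, these imply $\|\hv_t\|,\|\gv_t\|\ge\ell^{-2}$.

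For $\wv$ uniform on the unit sphere of $\CC^2$, the ratio $|\hv_t^\T\wv|^2/\|\hv_t\|^2$ is uniform on $[0,1]$, and likewise for $\gv_t$. By averaging, some fixed $\wv$ satisfies $|\hv_t^\T\wv|\ge\|\hv_t\|/\ell$ and $|\gv_t^\T\wv|\ge\|\gv_t\|/\ell$ except with probability at most $2\ell^{-2}$. This gives~\eqref{eq:goodc}, and by stationarity the same $\wv$ serves all $t$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:decode}}
By symmetry it suffices to consider user~1. In any good slot $\tau$, \eqref{eq:good},\eqref{eq:snorm} and~\eqref{eq:x} give
\[
\bigg|\frac{y^{(1)}_\tau}{L^7\rho^p\,\hv_\tau^\T\wv}-c_\tau\bigg|\le\frac{4L^5\rho^p+L}{L^6\rho^p}\le\frac5L<\frac12 .
\]
Rounding therefore yields $c_t$ and $c_{t+1}$, and inverting $\phi$ yields $k^{(1)}_t$ and $k^{(2)}_t$.

Next we check that these are accurate. We have $\gv_t^\T\uv_t=\tilde\gv_t^\T\uv_t$, and $\|\tilde\gv_t\|\le L\rho^{-\alpha_2}$ because $\rho\le\sqrt P$. With~\eqref{eq:pq} it follows that
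\[
|\gv_t^\T\sv^{(1)}_t|\le L^5(\rho^{p_1-\alpha_2}+\rho^{q_2})\le2L^5\rho^{q_2}.
\]
A Gaussian integer nearest to $\gv_t^\T\sv^{(1)}_t$ thus lies in $\Kc_2$, so $|k^{(2)}_t-\gv_t^\T\sv^{(1)}_t|\le1$. In the same way $|k^{(1)}_t-\hv_t^\T\sv^{(2)}_t|\le1$. Consequently user~1 can form
\[
\begin{bmatrix}y^{(1)}_t-L^7\rho^p\,\hv_t^\T\wv c_t-k^{(1)}_t\\ k^{(2)}_t\end{bmatrix}
=\Hm_t\sv^{(1)}_t+\ev,
\]
where $\|\ev\|\le L+2\le2L$.

By the adjugate formula and~\eqref{eq:good}, $\Hm_t^{-1}$ has operator norm at most $\sqrt2L^2$. Applying it gives $\sv^{(1)}_t$ up to an error of norm at most $3L^3<L^4/2$. Since $(\uv_t,\uv'_t)$ is orthonormal, distinct letters give signals at least $L^4$ apart, so $(a_t,a'_t)$ is determined. \hfill$\Box$

\section{Appendix - Proof of the outer bound}\label{sec:outer}

We prove $d_1+q_1\le1$. The other half of~\eqref{eq:two} follows by exchanging the users. Fix $P\ge1$ and consider codes of length $n$, rates $R_1,R_2$ and vanishing error probability.

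\paragraph{A virtual copy of user~1}
Let
\[
\hv'_t=\hat\hv_t+\tilde\hv'_t,\qquad y'_t=\hv_t'^{\,\T}\xv_t+z'_t,
\]
where $\tilde\hv'_t\sim\CN(0,P^{-\alpha_1}\Id)$ and $z'_t\sim\CN(0,1)$ are drawn afresh in each slot, independently of everything else. The code is unchanged. Let $\Sc$ consist of all states and all $\hv'_t$. Given $W_1,W_2,\Sc$ the inputs are known, so each output sample has conditional entropy $\log\pi e$. All entropies below are finite, by the presence of noise and the moment bounds. The quantity to be bounded is the interference at user~1,
\[
\Lambda\defeq I(W_2;y^{(1)}_{[n]}|W_1,\Sc)\ge0 .
\]

We first show that the copy at most doubles it:
\begin{equation}\label{eq:copy}
I(W_2;y^{(1)}_{[n]},y'_{[n]}|W_1,\Sc)\le2\Lambda .
\end{equation}
Put $V_t\defeq(W_1,y^{(1)}_{[t-1]},y'_{[t-1]})$. We claim that
\begin{equation}\label{eq:sym}
h(y'_t|V_t,\Sc)=h(y^{(1)}_t|V_t,\Sc).
\end{equation}
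Indeed, let $\Sc_t$ consist of the part of $\Sc$ before time $t$, together with $\hat\hv_t,\hat\gv_t,\hv_t,\hv'_t$. The triple $(V_t,y^{(1)}_t,y'_t)$ is a function of $\Sc_t$, the messages and the noises, and the messages and noises are independent of $\Sc$. So $\Sc$ may be replaced by $\Sc_t$ on both sides of~\eqref{eq:sym}. By A2, the pairs $(\tilde\hv_t,z^{(1)}_t)$ and $(\tilde\hv'_t,z'_t)$ are i.i.d.\ and independent of the messages, the past and the current estimates, which determine $V_t$ and $\xv_t$. Swapping the two pairs exchanges $y^{(1)}_t$ with $y'_t$ and only reorders $\Sc_t$. This proves~\eqref{eq:sym}.

By the chain rule, \eqref{eq:sym}, and the fact that conditioning reduces entropy,
\begin{align*}
h(y^{(1)}_{[n]},y'_{[n]}|W_1,\Sc)&\le2\sum_{t=1}^nh(y^{(1)}_t|V_t,\Sc)\\
&\le2h(y^{(1)}_{[n]}|W_1,\Sc).
\end{align*}
Subtracting $2n\log\pi e$ gives~\eqref{eq:copy}.

\paragraph{What user~2 can add}
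We next show that
\begin{equation}\label{eq:add}
I(W_2;y^{(2)}_{[n]}|y^{(1)}_{[n]},y'_{[n]},W_1,\Sc)\le n(\alpha_1\log P+\kappa),
\end{equation}
where $\kappa\defeq\log(49(1+K))$. Drop the index $t$ and write $\sigma=P^{-\alpha_1/2}$. Let $\ev$ be a unit vector determined by $\hv'$ with $\hv'^{\,\T}\ev=0$, and let $\zeta=\hv^\T\ev$. Given $\hat\hv$ and $\hv'$, the variable $\zeta$ is complex Gaussian with variance $\sigma^2$, so its density is at most $1/(\pi\sigma^2)$. Hence
\[
\E\frac1{|\zeta|}\le\frac1\sigma+\frac1{\pi\sigma^2}\int_0^\sigma\frac{2\pi r}{r}\,dr=\frac3\sigma .
\]
The same holds for $\zeta'$, defined with $\hv$ and $\hv'$ exchanged.

Almost surely $\hv,\hv'$ form a basis, and we write $\gv=\lambda\hv+\lambda'\hv'$. Then $\gv^\T\ev=\lambda\zeta$, so $|\lambda|\le\|\gv\|/|\zeta|$, and similarly $|\lambda'|\le\|\gv\|/|\zeta'|$. Given $\Sc$, the difference
\[
y^{(2)}-\lambda y^{(1)}-\lambda'y'=z^{(2)}-\lambda z^{(1)}-\lambda'z'
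\]
is Gaussian with variance
\[
\nu=1+|\lambda|^2+|\lambda'|^2\le(1+\|\gv\|^2)\Big(1+\frac1{|\zeta|}+\frac1{|\zeta'|}\Big)^2 .
\]
Thus $h(y^{(2)}|y^{(1)},y',\Sc)\le\E\log(\pi e\nu)$ in each slot, and the left side of~\eqref{eq:add} is at most $n\,\E\log\nu$. By Jensen's inequality,
\[
\E\log\nu\le\log(1+K)+2\log(1+6/\sigma)\le\alpha_1\log P+\kappa ,
\]
which proves~\eqref{eq:add}.

\paragraph{Outer bound}
For user~2, Fano's inequality, the chain rule, \eqref{eq:copy} and~\eqref{eq:add} give
\begin{align}
nR_2&\le I(W_2;y^{(1)}_{[n]},y'_{[n]},y^{(2)}_{[n]}|W_1,\Sc)+o(n)\nonumber\\
&\le2\Lambda+n(\alpha_1\log P+\kappa)+o(n).\label{eq:R2}
\end{align}
For user~1, let $P_t\defeq\E[\|\xv_t\|^2\,|\,\Sc]$. Fano's inequality and the Gaussian bound on entropy give
\begin{align}
nR_1+\Lambda&\le I(W_1,W_2;y^{(1)}_{[n]}|\Sc)+o(n)\nonumber\\
&\le\sum_{t=1}^n\E\log(1+\|\hv_t\|^2P_t)+o(n)\nonumber\\
&\le n\log\big((1+K)(1+P)\big)+o(n),\label{eq:R1}
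\end{align}
where the last step uses $1+xy\le(1+x)(1+y)$ and Jensen's inequality. Inserting $\Lambda\ge0$ and~\eqref{eq:R2} into~\eqref{eq:R1}, and letting $n\to\infty$, we obtain
\[
R_1+\tfrac12(R_2-\alpha_1\log P-\kappa)^+\le\log\big((1+K)(1+P)\big).
\]
Dividing by $\log P$ and letting $P\to\infty$ gives $d_1+q_1\le1$. This completes the proof of Theorem~\ref{thm}. \hfill$\Box$

\end{document}
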